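# Optimal reinforcement learning with unknown change points and unknown diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner controls a Markov decision process with $S$ states and $A$ actions for $T$ rounds, without resets, while the rewards and transitions change at unknown times. We give an algorithm that knows neither the number $K$ of change points, nor the total variation $V$ of the changes, nor the diameter $D$. Up to logarithmic factors and a lower order term, its dynamic regret is
$$\min\big\{\sqrt{DSA(K+1)T},\ \sqrt{DSAT}+(D^2SAV)^{1/3}T^{2/3}\big\}.$$
This matches the minimax lower bounds in every parameter. Earlier guarantees without prior knowledge were of order at least $T^{3/4}$, and those with prior knowledge were suboptimal in $D$ and $S$. The algorithm runs tests on random intervals. Each test is sized for the change it seeks, and none has to learn the new process.

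## 1 Introduction

Consider reinforcement learning along a single trajectory whose law changes over time. At time $t$ the learner sees a state $s_t$, chooses an action $a_t$, receives a reward $y_t\in[0,1]$ and moves to $s_{t+1}$. Writing $J_t$ for the optimal long-run average reward of the process in force at time $t$, the aim is to control the dynamic regret
$$\mathrm{Reg}=\sum_{t=1}^T(J_t-y_t).$$

Without changes, the minimax regret is $\sqrt{DSAT}$ up to logarithms for large $T$ (Jaksch et al., 2010; Zhang and Ji, 2019; Boone and Zhang, 2024). For bandits, adaptation to an unknown number of changes was achieved by Auer et al. (2019) and Chen et al. (2019), and against oblivious adversaries by Zhang (2026).

Less is known for changing processes without resets. Jaksch et al. (2010) obtained the rate $K^{1/3}T^{2/3}$ for known $K$, and Ortner et al. (2019) obtained $V^{1/3}T^{2/3}$ for known $V$. Cheung et al. (2020) obtained $V^{1/4}T^{3/4}$ with no prior knowledge. The closest work is that of Wei and Luo (2021), whose bound is, up to logarithms,
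$$\min\big\{DS\sqrt{A(K+1)T},\ DS\sqrt{AT}+DS^{2/3}(AV)^{1/3}T^{2/3}\big\}.\tag{1}$$
It requires knowledge of $D$, or of $K$ or $V$. Otherwise their bound has an additional term of order $T^{3/4}$. To our knowledge it has remained open whether that term can be removed, and what the optimal dependence on $D$ and $S$ is. We answer both questions in the following model.

**Assumption 1 (Model setting).** There are $S\ge2$ states and $Z=SA$ pairs $z=(s,a)$. Given the past, the law of $(y_t,s_{t+1})$ depends only on $t$ and $z_t=(s_t,a_t)$, and these laws are fixed in advance. The reward has mean $r_t(z_t)$, and $s_{t+1}\sim p_t(z_t)$. Every $p_t$ has diameter at most $D<\infty$: any state can be reached from any other in at most $D$ expected steps. Put
$$d(t,t')=\max_z|r_t(z)-r_{t'}(z)|+\max_z\|p_t(z)-p_{t'}(z)\|_1,$$
$$K=\#\{t:d(t,t+1)>0\},\qquad V=\sum_td(t,t+1).$$

The learner is given only $S$, $A$, $T$ and a confidence parameter $\delta\in(0,1)$.

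### 1.1 Summary of the results

- We obtain the rates $\sqrt{(K+1)T}$ and $\sqrt T+V^{1/3}T^{2/3}$ simultaneously, for every horizon and with no prior knowledge; see Theorem 1 and Corollary 2.
- The leading term is minimax optimal in $D,S,A,T$ and in $K$ or $V$, up to logarithms; see Section 3.3. It improves the two main terms of (1) by the factors $\sqrt{DS}$ and $(DS)^{1/3}$.
- Optimality in $D$ and $S$ needs a long horizon, such as $T\ge(K+1)D^3S^5A$. We do not determine the minimax rate below that range. The results are theoretical and the constants are large.

Our starting point is an idea of Madrid Padilla et al. (2019). They localize a change in a density by scanning random intervals, as in Fryzlewicz (2014), with a bandwidth matched to the size of the jump. The resulting density estimators can be too crude for optimal estimation and still be optimal for localization. We apply this principle to a change in the optimal reward.

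Section 2 describes the algorithm and Section 3 states its guarantees. The appendices contain the proofs.

## 2 Methodology

For a function $f$ on states and $z=(s,a)$, let $pf(z)$ and $\mathrm{Var}_pf(z)$ be the mean and variance of $f$ under $p(z)$. Let $\nabla_pf(z)=pf(z)-f(s)$ and $\mathrm{sp}(f)=\max f-\min f$. A *flow* of $p$ is a probability vector $\mu$ on pairs with $\mu(\nabla_pf)=0$ for all $f$.

We use two standard facts for rewards $\rho\ge0$ and kernels of finite diameter (Puterman, 1994, Chapters 8 and 9). The optimal gain is $J(\rho,p)=\max_\mu\mu(\rho)$, the maximum being over flows. There is also a *bias* $u$ with $\max_a(\rho+\nabla_pu)(s,a)=J(\rho,p)$ for every $s$; the maximizing actions are called *greedy*. Since $\nabla_pu\le J(\rho,p)$, following a fastest route between two states gives
$$\mathrm{sp}(u)\le J(\rho,p)\,\mathrm{diam}(p).$$
Biases are normalized to have minimum zero.

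Fix a sufficiently small absolute constant $\varepsilon$, with $1/\varepsilon$ an integer, and set
$$L=\lceil20\log(2SAT/\delta)\rceil,\quad\Lambda=L/\varepsilon^2,\quad\Lambda'=L^3/\varepsilon^3,\quad g_0=2^{-\lceil\log_2S\rceil}.$$

**Definition 1 (Design).** Let $(\hat r,\hat p)$ be a model with gain $\hat J$ and diameter at most $H$. For a *level* $g\in\{1,1/2,1/4,\dots\}$, let
$$\mathcal B_g=\{\beta\ge0:\ J(\hat r+\beta,\hat p)\le\hat J+g\}.$$
Let $\beta_g$ maximize $\sum_z\log\beta(z)$ over $\mathcal B_g$, and put $N_g(z)=\lceil\Lambda H/(g\beta_g(z))\rceil$.

The set $\mathcal B_g$ is closed, convex and contains the constant $g$. By the Bellman inequality its members are bounded by $2+2H\le 4H$. This bound and first order optimality give
$$N_g\beta_g\le2\Lambda H/g,\qquad\sum_z\beta(z)/\beta_g(z)\le Z\quad\text{for all }\beta\in\mathcal B_g.\tag{2}$$

**Definition 2 (Audit).** An audit of level $g$ occupies an interval $I$ of $m_g=\Lambda'HZ/g^2$ rounds. Let $U$ be the set of pairs $z$ played fewer than $N_g(z)$ times so far in $I$. The audit is *open* while $U\neq\emptyset$.

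An open audit recommends a greedy action for $(\hat r+\beta^U,\hat p)$. Here $\beta^U=\theta_U\mathbf 1_U/N_g$, and $\theta_U$ is chosen so that the gain equals $\hat J+g$.

Let $(\hat r_I,\hat p_I)$ be the empirical model of the first $N_g(z)$ visits to each $z$ in $I$. At the end of $I$ the audit *fails* if it is still open, or if no $u\in[0,H]^S$ satisfies
$$\hat r_I+\beta_g/6+\nabla_{\hat p_I}u\le\hat J+4g\quad\text{at every pair}.\tag{3}$$

**Definition 3 (Survey).** For a power of two $k$, put $H=2^9k$ and $N^*=\Lambda H/g_0^2$. A run of $\mathrm{Survey}(k)$ consists of $4ZN^*$ attempts of $5k$ rounds. A pair is *known* once it has been played $N^*$ times in the run, and $\tilde p$ is the empirical kernel of those visits.

Each attempt follows a policy that maximizes the probability, under $\tilde p$, of playing a pair that was unknown when the attempt began. The run *passes* if all pairs end up known and $\mathrm{diam}(\tilde p)\le8k$. Its length $\ell(k)=20kZN^*$ is proportional to $k^2$.

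**Algorithm 1.** Run the following *epoch*. At any alarm, discard all data and begin a new epoch.

1. *Calibration.* In stage $i=0,1,\dots$, for $k=1,2,4,\dots,2^i$ in turn, run $\mathrm{Survey}(k)$ a total of $4^i/k^2$ times. Stop at the first pass, and keep its $k$ and $H$.
2. For $j=0,1,\dots$, put $g_j=g_02^{-\lfloor j/(2L)\rfloor}$ and $n_j=m_{g_j}$, and run *block* $j$.
   - (a) Let $(\hat r,\hat p)$ be the empirical model of all rounds since the successful survey began. Raise an alarm if $\mathrm{diam}(\hat p)>H$.
   - (b) Draw the block length uniformly from $\{n_j,\dots,2n_j-1\}$. For each level $g\ge g_j$, cut the next $2n_j$ rounds into *cells* of length $m_g$. Select each cell for an audit independently, with probability $g_j/g$. Audits cut off by the end of the block are dropped.
   - (c) In each round follow the shortest open audit. If none is open, play greedily for $(\hat r,\hat p)$.
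   - (d) Raise an alarm if an audit fails, or if the sum of $\hat J-y_t$ over the block so far exceeds $10g_jn_j$.
   - (e) After the block, run $\mathrm{Survey}(k')$ for the powers of two $k'\le k/128$, in increasing order. Raise an alarm if one passes.

All computations are linear, concave or finite-horizon dynamic programs. The analysis assumes that they are solved exactly.

Several ingredients are borrowed. The selection probabilities and the cumulative sum test follow Auer et al. (2019), Chen et al. (2019) and Wei and Luo (2021). Condition (2) is the optimality condition of Kiefer and Wolfowitz (1960), and meeting prescribed visit counts was studied by Al-Marjani et al. (2023). The survey is a form of R-max (Brafman and Tennenholtz, 2002), restarted in the manner of Luby et al. (1993). Tarbouriech et al. (2021) also estimate the diameter by collecting samples.

## 3 Theory

### 3.1 Optimal dynamic regret

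Call an interval $P$ *quiet* if $\zeta(P)=\max_{t,t'\in P}d(t,t')$ satisfies
$$|P|\,\zeta(P)^2\le SA/D.$$
Let $K_*$ be the smallest number of quiet intervals that partition $\{1,\dots,T\}$.

**Theorem 1.** Under Assumption 1, with probability at least $1-\delta$, Algorithm 1 satisfies
$$\mathrm{Reg}\le C_0L^4\Big\{\sqrt{DSA\,K_*T}+K_*D^2S^3A\Big\},$$
where $C_0$ is an absolute constant.

**Corollary 2.** We have $K_*\le\min\{K+1,\ 1+(2DV^2T/(SA))^{1/3}\}$. On the event of Theorem 1, for every $T$,
$$\mathrm{Reg}\le2C_0L^4DS^{3/2}\sqrt{AK_*T}.$$
If $T\ge K_*D^3S^5A$, then for an absolute constant $C_1$,
$$\mathrm{Reg}\le C_1L^4\min\Big\{\sqrt{DSA(K+1)T},\ \sqrt{DSAT}+(D^2SAV)^{1/3}T^{2/3}\Big\}.$$

### 3.2 Change point detection versus model estimation

This subsection explains the design and is not used in the proofs.

Earlier methods look for a change by replaying a learner from scratch. The guarantees we know for minimax-rate learners carry a start-up cost of order at least $DS^2A$, the price of estimating transition vectors. Replays are frequent, so this cost would multiply the leading term by $\sqrt S$.

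An audit avoids that cost. It navigates with the old model and uses fresh data only to check one Bellman inequality. Up to logarithms, it costs $HSA/g$ when nothing has changed, for every $g\le1$. If the gain has risen by more than $6g$, the audit fails, whatever the new diameter is.

An underestimate of the diameter therefore cannot hide an improvement. An overestimate would be harmful, and changing transitions can imitate a large diameter (Cheung et al., 2020). Step 2(e) tests for this at random times. To keep an overestimate alive, the environment must change so often that the whole epoch can be charged to those changes.

### 3.3 Minimax lower bounds

**Lemma 3.** Let $S,A\ge10$, let $D\ge20\log_AS$ be an integer, and let $T\ge(K+1)DSA$. For any algorithm, even one that knows $D$ and $K$, some environment satisfying Assumption 1 with at most $K$ change points has
$$\mathbb E\,\mathrm{Reg}\ge0.01\sqrt{DSA(K+1)T}.$$

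This is a routine consequence of the stationary bound of Jaksch et al. (2010). For a variation budget, Mao et al. (2025) prove a lower bound of order $(D^2SAV)^{1/3}T^{2/3}$. Corollary 2 matches both.

## Appendix A. Large probability events

Fix a partition into $K_*$ quiet intervals, called *pieces*. For the piece $P$ under discussion, let $(r,p)$ be a model $(r_t,p_t)$, $t\in P$, of largest gain. Let $J$ and $h$ be its gain and bias, and put
$$\Delta=J-r-\nabla_ph\ge0,\qquad\zeta=\zeta(P).$$
The letter $C$ denotes absolute constants independent of $\varepsilon$. Constants hidden in $\lesssim$ may depend on $\varepsilon$.

Each probabilistic statement is conditional on the history at the start of the survey, block or cell concerned. It excludes events of probability at most $2e^{-L}$ each. In all there are at most $(2SAT)^{10}$ such events, indexed by starting time, level, pair, state, sample size and grid point. So all the statements hold together with probability at least $1-\delta$, and we work on that event.

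For $f$ with values in $[0,B]$, the identity $\mathrm{Var}_pf=\nabla_p(f^2)+f(s)^2-(pf)^2$, applied to $f$ and to $B-f$, gives
$$\mathrm{Var}_pf\le\nabla_p(f^2)+2B(\nabla_pf)_-,\qquad\mathrm{Var}_pf\le\nabla_p((B-f)^2)+2B(\nabla_pf)_+.\tag{4}$$

**Lemma 4.** Let $\hat r_N(z)$ and $\hat p_N(z)$ be averages over the first $N$ visits to $z$ from a given time in $P$. There are independent variables $\xi_{z,i}\sim p(z)$, with empirical laws $p^\circ_N(z)$, such that whenever those visits lie in $P$,
$$|\hat r_N-r|\le\zeta+\sqrt{L/N},\qquad\|\hat p_N-p^\circ_N\|_1\le2\zeta+2L/N,$$
$$|(p^\circ_N-p)h|\le\sqrt{2L\,\mathrm{Var}_ph/N}+\mathrm{sp}(h)L/N,$$
$$|(p^\circ_N-p)w|\le\sqrt{2SL\,\mathrm{Var}_pw/N}+\mathrm{sp}(w)SL/N\quad\text{for all }w.$$
Moreover, the squared Hellinger distance between $\hat p_N(z)$ and $p(z)$ is at most $C(\zeta+SL/N)$.

*Proof.* At the $i$th visit to $z$, at time $t$, couple $s_{t+1}\sim p_t(z)$ maximally with $\xi_{z,i}$. They differ with conditional probability at most $\zeta/2$, so Chernoff's bound allows at most $\zeta N+L$ mismatches. The reward bound is Azuma's inequality.

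Bernstein's inequality gives the bound for $h$, and also $|p^\circ_N(x)-p(x)|\le\sqrt{2p(x)L/N}+L/N$ for each state $x$. Multiplying by $|w(x)-pw|$ and applying Cauchy–Schwarz gives the bound for $w$. The coordinate bound also gives $(\sqrt{p^\circ_N(x)}-\sqrt{p(x)})^2\le CL/N$, which proves the last claim. ∎

**Lemma 5.** Let $\theta\in(0,1]$. Suppose $\phi_t\in[0,B]^S$ and $F_t,E_t\ge0$ are determined before $s_{t+1}$ is drawn, and $F_t+\nabla_p\phi_t(z_t)\le E_t$. On every initial stretch of a given interval in $P$,
$$\sum_tF_t\le(1+\theta)\sum_t(E_t+B\zeta)+2B(L/\theta+Q+1),$$
where $Q$ counts the changes of $\phi_t$ in the stretch.

*Proof.* Put $Y_t=B/\theta+\phi_t$. The conditional mean of $Y_t(s_{t+1})/Y_t(s_t)$ is at most
$$\exp\Big\{\frac\theta B\Big(E_t+B\zeta-\frac{F_t}{1+\theta}\Big)\Big\}.$$
Dividing the ratios by these bounds and multiplying gives a nonnegative supermartingale. The product of the ratios is at least $(1+\theta)^{-Q-1}$. Apply Ville's inequality. ∎

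The next lemma adapts the leave-one-out argument of Agarwal et al. (2020). Fix counts $N(z)\le T$ and a real function $\rho$ on pairs, and write $p^\circ(z)=p^\circ_{N(z)}(z)$. Define
$$\Phi(u)(s)=\min\big\{H,\ \max\{0,\ \max_a(\rho+p^\circ u)(s,a)\}\big\}.$$
This map is monotone and nonexpansive in the supremum norm. Its least fixed point $u^\circ=\lim_i\Phi^i(0)$ lies below every $u\ge0$ with $\Phi(u)\le u$.

**Lemma 6.** (i) If some $u\in[0,H]^S$ satisfies $\rho+\nabla_{p^\circ}u\le0$, then so does $u^\circ$.

(ii) At every pair, $|(p^\circ-p)u^\circ|\le\sqrt{2L\,\mathrm{Var}_pu^\circ/N}+5HL/N$.

*Proof.* (i) Such a $u$ has $\Phi(u)\le u$, so $u^\circ\le u$. Hence $\rho+p^\circ u^\circ\le H$ and the cap in $\Phi(u^\circ)$ has no effect.

(ii) Let $u^{s,v}$ be the least fixed point when coordinate $s$ is frozen at $v\in[0,H]$. It is 1-Lipschitz in $v$ and independent of the variables $\xi_{(s,a),i}$.

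For $v=u^\circ(s)$ we have $u^{s,v}\le u^\circ$. Monotonicity then gives $\Phi(u^{s,v})\le u^{s,v}$, so $u^{s,v}=u^\circ$. Apply Bernstein's inequality to $u^{s,v}$ for $v$ on a grid of mesh $H/N(s,a)$, and round $u^\circ(s)$ to that grid. ∎

**Lemma 7.** Suppose a run of $\mathrm{Survey}(k)$ lies in $P$. Then $H\zeta\le\varepsilon g_0$, and:

(i) if $\mathrm{diam}(p)\le k$, the run passes;

(ii) if the run passes, then $\mathrm{diam}(p)\le64k=H/8$, and the empirical kernel of this run together with any continuation of it in $P$ has diameter at most $H$.

*Proof.* The bound on $\zeta$ follows from $|P|\ge\ell(k)$ and quietness. By Lemma 4, estimates based on at least $N^*$ visits are within squared Hellinger distance $C\varepsilon/H$ of $p$, as is each $p_t$.

The Hellinger affinity of two trajectory laws under one policy is at least the product of the smallest one-step affinities. Hence, over at most $H$ steps, any two of these kernels give laws within total variation $1/8$.

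If one kernel has diameter at most $d\le H/4$, Markov's inequality gives a policy reaching any target within $4d$ steps with probability at least $3/4$. Repeating that policy shows that any other of the kernels has diameter at most $8d$. Using this with $d=8k$ and then $d=64k$ proves (ii).

For (i), while some pair is unknown, some policy plays an unknown pair during the attempt with probability at least $3/4$ under $p$. This event depends only on the kernel at known pairs. The chosen policy thus succeeds with probability at least $3/4-1/8-1/8=1/2$. By Azuma's inequality, $4ZN^*$ attempts make all pairs known. Finally, take $d=k$. ∎

**Lemma 8.** In block $j$ the following hold.

(i) For every cell $I$ of level $g$, the sum of $g'm_{g'}$ over selected cells contained in $I$, where $g'$ is the level of the cell, is at most $4Lgm_g$.

(ii) In a family of level-$g$ cells fixed at the start of the block, the first $Lg/g_j$ are not all unselected.

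*Proof.* For $g'>g$, the number of selected level-$g'$ cells in $I$ is binomial with mean at most $g'/g$, so it is at most $2g'/g+L$. Each contributes $(g/g')gm_g$, and there are at most $L$ levels. This proves (i). Part (ii) fails with probability at most $(1-g_j/g)^{Lg/g_j}\le e^{-L}$. ∎

## Appendix B. Change point detection lemmas and the proof of Theorem 1

Lemma 9 describes the outcome of an audit. Lemmas 10 and 11 exclude false alarms, and Lemmas 12 and 13 bound the regret before an alarm. Let $\bar D$ be the power of two in $[D,2D)$.

**Lemma 9.** Suppose an audit of level $g$ lies in $P$, it collects all its samples, and $H\zeta\le\varepsilon g$.

(i) If (3) is feasible, then $J\le\hat J+6g$.

(ii) If $\mathrm{diam}(p)\le H/8$, $J\le\hat J+g$ and $J(r+\beta_g/3,p)\le J+g$, then (3) is feasible.

*Proof.* Write $\beta=\beta_g$ and $\sigma^2=\mathrm{Var}_pu^\circ$. Since $L/N_g\le\varepsilon^2g\beta/H$, Lemmas 4 and 6 give, with $\alpha=C\varepsilon$,
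$$|\hat r_I-r|+|(\hat p_I-p^\circ)u|\le\alpha(g+\beta)\quad\text{for all }u\in[0,H]^S,\tag{5}$$
$$|(p^\circ-p)u^\circ|\le\alpha(g\sigma^2/H+\beta).\tag{6}$$

(i) Take $\rho=r+\beta/12-\bar J$, where $\bar J=\hat J+5g\le6$. By (3), (5) and Lemma 6(i), $\rho+\nabla_{p^\circ}u^\circ\le0$. By (6),
$$r+\nabla_pu^\circ\le\bar J+\alpha g\sigma^2/H.$$
Let $\mu$ be an optimal flow for $(r,p)$. By (4), $\mu(\sigma^2)\le2H\bar J+2\alpha\mu(\sigma^2)$, so $\mu(\sigma^2)\le24H$. Thus $J=\mu(r)\le\bar J+24\alpha g\le\hat J+6g$.

(ii) Take $\rho=r+\beta/4-\bar J$, now with $\bar J=J+2g$. It suffices to show that $u^\circ<H$ everywhere. In that case $\rho+\nabla_{p^\circ}u^\circ\le0$, and (5) gives (3).

At each state with $u^\circ>0$, some action satisfies $\rho+\nabla_{p^\circ}u^\circ\ge0$. At that pair, (6) gives
$$\nabla_pu^\circ\ge\bar J-r-\beta/4-\alpha(g\sigma^2/H+\beta).$$
So $(\nabla_pu^\circ)_-\le1+\beta+\alpha\sigma^2/H$, and (4) yields $\sigma^2\le2\nabla_p((u^\circ)^2)+4H(1+\beta)$. Substituting this back,
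$$\nabla_p\big(u^\circ+2\alpha g(u^\circ)^2/H\big)\ge J+3g/2-r-\beta/3.$$

Let $f$ be a bias of $(r+\beta/3,p)$, so that $0\le f\le H/4$. The function $\psi=u^\circ+2\alpha g(u^\circ)^2/H-f$ has $\nabla_p\psi\ge g/2$ at that pair. Hence $\psi$ attains its maximum at a state where $u^\circ=0$. Therefore $\psi\le0$, and $u^\circ\le f<H$. ∎

The next proof separates the fixed function $h$ from a data-dependent remainder, as in Azar et al. (2017).

**Lemma 10.** Let $g=g_j$. Suppose the model $(\hat r,\hat p)$ is built from rounds in $P$, both $p$ and $\hat p$ have diameter at most $H$, and $H\zeta\le\varepsilon g$. Suppose the visit counts satisfy, for some $b>0$ on pairs,
$$N(z)\ge\frac{\Lambda H}{12g\,b(z)},\qquad J(r+b,p)\le J+g.\tag{7}$$
Then the following hold.

(i) $|\hat J-J|\le g/32$.

(ii) $J(r+\beta_{g'}/3,p)\le J+g'$ for every level $g'\ge g$.

(iii) Let $\beta\ge0$ have $J(\hat r+\beta,\hat p)=\hat J+\gamma$ with $\gamma\le1$. There is $\phi\in[0,4H]^S$ such that, at the greedy pairs of $(\hat r+\beta,\hat p)$,
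$$\gamma+\Delta/2+\nabla_p\phi\le2\beta+g/8.$$

*Proof.* Take $\beta,\gamma$ as in (iii). Let $u$ be the bias of $(\hat r+\beta,\hat p)$, and let $w$ be $u-h$ shifted to lie in $[0,3H]$. Put
$$\mathrm{err}=\hat r-r+(\hat p-p)u,\qquad e=g+b+g\,\mathrm{Var}_ph/H.$$
By (7), $L/N\le12\varepsilon^2gb/H$. Since $g\le1/S$, also $SL/N\le12\varepsilon^2b/H$. Lemma 4 then gives, with $\eta=C\varepsilon\le10^{-3}$,
$$|\mathrm{err}|\le\eta\,(e+\mathrm{Var}_pw/H).\tag{8}$$

Let $h_b$ be a bias of $(r+b,p)$ and set $\phi_e=h_b-h-g(H-h)^2/H$, which has span at most $4H$. By (7), (4) and $\nabla_ph\le1$,
$$e+\nabla_p\phi_e\le\Delta+4g.\tag{9}$$
With $d=\hat J+\gamma-J$, subtracting the two Bellman relations gives
$$\nabla_pw\le d+\Delta-\beta-\mathrm{err},\quad\text{with equality at greedy pairs}.\tag{10}$$

**Step 1.** Let $\mu$ be a flow of $p$. By (4) and (10), $\mu(\mathrm{Var}_pw)\le6H\{d_++\mu(\Delta)+\mu(|\mathrm{err}|)\}$. Together with (8) and (9), this gives
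$$\mu(|\mathrm{err}|)\le14\eta\{g+d_++\mu(\Delta)\}.\tag{11}$$

First take $\beta=0$. Averaging (10) under an optimal flow, for which $\mu(\Delta)=0$, gives $d\ge-14\eta g$. Averaging under a flow of the greedy policy gives $d+\mu(\Delta)=\mu(\mathrm{err})$, so $d\le28\eta g$. This proves (i).

Next take $\beta=\beta_{g'}$, so that $d\le2g'$. By (10) and (11), $\mu(\beta)\le3\{g'+\mu(\Delta)\}$ for every flow. Since $\mu(r)=J-\mu(\Delta)$, this proves (ii).

**Step 2.** Put $\kappa=g/32$. At a greedy pair, (10) and (i) give
$$\gamma+\Delta\le\nabla_pw+\kappa+\beta+|\mathrm{err}|,\qquad(\nabla_pw)_-\le\kappa+\beta+|\mathrm{err}|.$$
The second inequality, with (4) and (8), gives
$$|\mathrm{err}|\le2\eta\{e+\nabla_p(w^2)/H+6\kappa+6\beta\}.$$
Insert this and (9) into the first inequality. We obtain (iii) with $\phi=2\eta\phi_e-w-2\eta w^2/H$, whose span is at most $4H$, after a shift. ∎

**Lemma 11.** No alarm is raised while the current epoch is contained in one piece.

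*Proof.* By Lemma 7, calibration returns $k\le\bar D$, and $\mathrm{diam}(p)\le H/8$. The same lemma excludes alarm (a). If $k\ge2$, a run of $\mathrm{Survey}(k/2)$ did not pass, so $\mathrm{diam}(p)>k/2$. Hence no $k'\le k/128$ passes, which excludes alarm (e).

**Step 1.** We verify the hypotheses of Lemma 10 by induction on $j$. For $g_j=g_0$, Lemma 7 gives $H\zeta\le\varepsilon g_j$. Otherwise $|P|\ge n_j/4$, and quietness gives
$$H\zeta\le2g_j\sqrt{H/(D\Lambda')}\le\varepsilon g_j.$$

For $j=0$, (7) holds with $b=g_0$. For $j\ge1$, the first audit of level $g_{j-1}\le2g_j$ in block $j-1$ collected its samples. Take $b$ to be one sixth of its design. Then (7) follows from Lemma 10(ii) for that block and the convexity of the gain.

**Step 2.** By (2), $\theta_U\le2\Lambda HZ/(g|U|)$. While an audit is open, each pair $z$ collects its bonus $\beta^U(z)$ at most $N_g(z)$ times. Ordering the pairs by when they leave $U$, the total bonus of one audit is at most
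$$\frac{2\Lambda HZ}g\sum_{i\le Z}\frac1i\le\frac{2\varepsilon}Lgm_g.$$
The audit causes at most $Z+1$ changes of plan, and $H(Z+1)\le(\varepsilon/L)gm_g$.

Let $I$ be a selected cell of level $g$. Consider an initial stretch of $I$ during which its audit stays open; if $g=g_j$, consider any initial stretch. Let $\beta_t$ be the bonus function used at time $t$, and $\gamma_t$ the level of the audit being followed. Both are zero if no audit is open. Only audits contained in $I$ are followed, so Lemma 8(i) gives
$$\sum_t\beta_t(z_t)\le8\varepsilon gm_g,\qquad HQ\le4\varepsilon gm_g,$$
where $Q$ counts changes of plan. Lemma 10(iii) and Lemma 5 with $\theta=1$ now yield
$$\sum_t\{\gamma_t+\Delta(z_t)/2\}\le(1/4+C\varepsilon)gm_g\le gm_g/2.\tag{12}$$

If the audit stayed open throughout $I$, then $\gamma_t\ge g$ for all $t\in I$, contradicting (12). So it collects its samples. By Lemmas 10 and 9(ii), it does not fail.

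**Step 3.** Write $g=g_j$ and $n=n_j$. A block meets at most two cells of level $g$, so (12) gives $\sum_t\Delta(z_t)\le2gn$ on every initial stretch of the block. Apply Lemma 5 with $\theta=g$, $\phi=H-h$, $F=J$ and $E=r+\Delta$. It gives
$$\sum_t(J-r(z_t))\le(6+C\varepsilon)gn.$$
Azuma's inequality gives $\sum_t(r(z_t)-y_t)\le2n\zeta+\sqrt{2nL}\le gn$. With Lemma 10(i), $\sum_t(\hat J-y_t)\le10gn$. This excludes alarm (d). ∎

**Lemma 12.** Suppose $k\le64\bar D$, and let $B$ be the set of rounds actually played in block $j$. Then
$$\sum_{t\in B}(J_t-y_t)\lesssim L^2g_jn_j+\sum_P\sqrt{\Lambda'HZ\,|B\cap P|}.$$

*Proof.* By rule (d), $\sum_{t\in B}(\hat J-y_t)\le10g_jn_j+1$. It remains to bound $\sum_Px_P|B\cap P|$, where $x_P=\max_{t\in P}J_t-\hat J$.

Pieces with $x_P\le8g_j$ contribute at most $16g_jn_j$ in total. To any other piece assign the level $g\ge g_j$ with $8g<x_P\le16g$, and *mark* the level-$g$ cells contained in it. The marks are determined at the start of the block.

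If $P$ contains a marked cell, then $H\zeta\le g\sqrt{H/(D\Lambda')}\le\varepsilon g$. By Lemma 9(i), an audit on that cell fails. By Lemma 8(ii), $B$ therefore contains at most $Lg/g_j$ marked cells of level $g$.

Let $\nu_P$ count the marked cells in $B\cap P$, so that $|B\cap P|\le(\nu_P+2)m_g$. If $\nu_P=0$, the piece contributes at most
$$16g\sqrt{2m_g|B\cap P|}=16\sqrt{2\Lambda'HZ|B\cap P|}.$$
Otherwise it contributes at most $48g\nu_Pm_g$. Since $g^2m_g=g_j^2n_j$, these last contributions sum to at most $48Lg_jn_j$ for each of at most $L$ levels. ∎

Call the $2L$ consecutive blocks sharing one value of $g_j$ a *group*. A *boundary* is a pair of consecutive rounds lying in different pieces.

**Lemma 13.** Let an epoch $\mathcal E$ meet $K_{\mathcal E}$ pieces. Its calibration, its surveys in step (e) and its first group together take $\lesssim L^3K_{\mathcal E}\ell(\bar D)$ rounds. If $k\ge128\bar D$, the same bound holds for $|\mathcal E|$.

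*Proof.* Let $i$ be the last calibration stage started. If $2^{i-1}\ge\bar D$, stage $i-1$ contained $4^{i-1}/\bar D^2$ unsuccessful runs of $\mathrm{Survey}(\bar D)$. By Lemma 7(i), each contains a boundary. In all cases, therefore,
$$\ell(k)\le\ell(2^i)\le4K_{\mathcal E}\ell(\bar D).$$
Calibration takes $\lesssim L\ell(2^i)$ rounds. There are at most $2L^2$ blocks, each followed by at most $\ell(k)$ survey rounds. Also $n_0\lesssim L^2\ell(k)$. This proves the first claim.

Now let $k\ge128\bar D$ and put $W=2\ell(\bar D)$. If the $W$ rounds after a block lie in one piece, then $\mathrm{Survey}(\bar D)$ passes unless an alarm comes sooner, so the epoch ends. Call a block *good* if, given its starting time, this window lies in one piece for at least half of the possible block lengths. Except with probability $e^{-L}$, the epoch survives fewer than $\lceil3L/2\rceil$ good blocks.

Every completed group thus contains a block that is not good and is not the last of the group. All its possible windows lie inside $\mathcal E$, since they are covered by that block, the next block and their surveys. One boundary spoils at most $W$ block lengths. Hence $n_j\le2WK_{\mathcal E}$ in every completed group.

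The values $n_j$ grow by a factor of four between groups. So the blocks take $\lesssim L\max\{n_0,WK_{\mathcal E}\}$ rounds in total. ∎

**Proof of Theorem 1.** By Lemma 11, every epoch except the last contains a boundary. There are thus at most $K_*$ epochs, and $\sum_{\mathcal E}K_{\mathcal E}\le2K_*$.

Since $\ell(\bar D)\lesssim LD^2S^3A$, the rounds covered by Lemma 13 contribute $\lesssim L^4K_{\mathcal E}D^2S^3A$ to the regret of epoch $\mathcal E$. What remains are the blocks after the first group, in epochs with $k\le64\bar D$. There $H\lesssim D$.

Each such block has $Ln_j\lesssim|\mathcal E|$, because the preceding group was completed. Summing the geometric series over groups,
$$\sum_jg_jn_j=\sum_j\sqrt{\Lambda'HZn_j}\lesssim\sqrt{L\Lambda'HZ|\mathcal E|}\lesssim L^2\sqrt{DZ|\mathcal E|}.$$
The epoch has at most $K_{\mathcal E}+2L^2$ nonempty intersections $B\cap P$. By Lemma 12 and Cauchy–Schwarz, these blocks contribute $\lesssim L^4\sqrt{DZK_{\mathcal E}|\mathcal E|}$. Summing over epochs, again by Cauchy–Schwarz, completes the proof. ∎

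## Appendix C. Proofs of Corollary 2 and Lemma 3

**Proof of Corollary 2.** Intervals without a change are quiet, so $K_*\le K+1$.

For the other bound, partition time greedily into maximal quiet intervals $P_1,\dots,P_q$. Let $V_i=\sum_{t\in P_i}d(t,t+1)$ for $i<q$. Maximality gives $2|P_i|V_i^2D/Z>1$. By Hölder's inequality,
$$q-1\le\sum_{i<q}(2|P_i|V_i^2D/Z)^{1/3}\le(2DV^2T/Z)^{1/3}.$$

The first regret bound follows from $\mathrm{Reg}\le T$ and $\min\{T,x\}\le\sqrt{Tx}$. For the second, the condition on $T$ makes the first term of Theorem 1 dominant, and we substitute the bounds on $K_*$. ∎

**Proof of Lemma 3.** We use Theorem 5 of Jaksch et al. (2010). Let $S,A\ge10$, $D\ge20\log_AS$ and $n\ge DSA$. Then for any algorithm there is a stationary process of diameter $D$ on which the expected regret over $n$ rounds is at least $0.015\sqrt{DSAn}$, from every initial state.

Split time into $K+1$ intervals, each of length at least $\lfloor T/(K+1)\rfloor$, and choose their processes in order. Once the earlier processes are fixed, the learner's behavior on the next interval, given its starting state, is a randomized algorithm for the stationary problem. Choose the process that the cited theorem supplies against it. Adding the $K+1$ bounds and using $\lfloor T/(K+1)\rfloor\ge T/(2(K+1))$ gives the claim. ∎
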